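\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,mathrsfs,booktabs,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\cA}{\mathcal A}\newcommand{\cM}{\mathcal M}\newcommand{\cP}{\mathcal P}
\newcommand{\dM}{\check{\mathcal M}}\newcommand{\dP}{\check{\mathcal P}}
\newcommand{\sA}{\mathscr A}\newcommand{\sW}{\mathscr W}\newcommand{\sO}{\mathscr O}
\newcommand{\sL}{\mathscr L}\newcommand{\sT}{\mathscr T}
\newcommand{\bP}{\mathbf P}\newcommand{\bK}{\mathbf K}\newcommand{\bQ}{\mathbf Q}
\newcommand{\tC}{\tilde C}\newcommand{\tG}{\tilde G}\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Conn}{Conn}\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}
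\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title[Langlands duality beyond the classical limit]{Multiplicative Hitchin fibrations and Langlands duality beyond the classical limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gallego showed that multiplicative Hitchin fibrations with dual affine Dynkin diagrams have dual generic fibres. This is the classical limit of a conjecture of Elliott and Pestun about difference connections. We go beyond this limit, on an elliptic curve and for all simple groups, twisted or not. (1) For an infinitesimal step $\eps$, coherent sheaves on the stack of difference connections are derived equivalent, after inverting $\eps$, to modules over a deformation quantization of the dual fibration. This holds over the whole elliptic part of the group-like locus, however singular the fibres are. (2) For a step of finite order, we obtain an equivalence over the generic locus, with the quantization replaced by an explicit Brauer class.
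\end{abstract}

\maketitle

\section{Introduction}

\subsection{Multiplicative Hitchin fibrations and difference connections}
Let $C$ be a complex elliptic curve and $G$ a simple group. A \emph{difference connection} with step $\tau\in C$ is a $G$-bundle together with a meromorphic isomorphism onto its translate by $\tau$. Locally it is an equation $y(z+\tau)=\varphi(z)y(z)$. One can also twist $\varphi$ by a diagram automorphism $\theta$, whose order we denote by $m$. Prescribing the poles of $\varphi$ gives a moduli stack $\Conn^\tau$. For $\tau=0$ this is the stack $\cM$ of \emph{multiplicative Higgs bundles}, and the invariants of $\varphi$ define the \emph{multiplicative Hitchin fibration} $h:\cM\to\cA$ \cite{HM,Chi,Wang}.

Gallego \cite{Ga} arranged these fibrations in pairs $\cM\to\cA\leftarrow\dM$, listed in Table \ref{tab}, and proved that their generic fibres are dual. His motivation was the multiplicative geometric Langlands conjecture of Elliott and Pestun \cite[Section 3]{EP}, which predicts equivalences, depending on $\tau$, of the form
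\begin{equation}\label{eq:EP}
\{\text{coherent sheaves on }\Conn^\tau\}\ \simeq\ \{\text{A-branes on }\dM\}.
\end{equation}
The duality of the fibres is the limit $\tau=0$. The conjecture is stated in physical terms, so its right-hand side has to be given a meaning. We use the customary algebraic model for A-branes on a holomorphic symplectic space, namely modules over a quantization \cite{Kap}. In this form we prove \eqref{eq:EP}, over the open parts of $\cA$ described below, for two kinds of nonzero step.

\begin{table}[ht]
\caption{The dual pairs, labelled by affine Dynkin diagrams.}\label{tab}
\begin{tabular}{ccc}
\toprule
Difference connections & Quantized fibration & $m$\\ \midrule
$\mathsf A_r^{(1)},\mathsf D_r^{(1)},\mathsf E_r^{(1)}$ & $\mathsf A_r^{(1)},\mathsf D_r^{(1)},\mathsf E_r^{(1)}$ & $1$\\
$\mathsf B_r^{(1)},\mathsf C_r^{(1)},\mathsf F_4^{(1)},\mathsf G_2^{(1)}$ & $\mathsf A_{2r-1}^{(2)},\mathsf D_{r+1}^{(2)},\mathsf E_6^{(2)},\mathsf D_4^{(3)}$ & $1$\\
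$\mathsf A_{2r-1}^{(2)},\mathsf D_{r+1}^{(2)},\mathsf E_6^{(2)},\mathsf D_4^{(3)}$ & $\mathsf B_r^{(1)},\mathsf C_r^{(1)},\mathsf F_4^{(1)},\mathsf G_2^{(1)}$ & $2,2,2,3$\\
$\mathsf A_{2r}^{(2)}$ & $\mathsf A_{2r}^{(2)}$ & $2$\\ \bottomrule
\end{tabular}
\end{table}

\subsection{Langlands duality for an infinitesimal step}
Fix a dual pair, in either order. As in \cite{Ga}, we assume that the poles are ample and that Steinberg sections exist (see section \ref{sec:construction}). We use two open subsets $U\subset B\subset\cA$. The first is the generic locus $U=\cA^\sharp$ of \cite{Ga}. The second consists of all the elliptic points whose cameral curve is unramified over the poles. No condition is placed on the singularities of this curve elsewhere.

The stack $\dM_B$ is symplectic. Over $U$ it has a standard quantization $\sW$, defined in action-angle coordinates. We twist it by an explicit $\Q$-line bundle $\rho$, much as differential operators on $\Bun_G$ are twisted by half-forms, and write $\sW_\rho$ for the result. On the other side, connections with a formal step $\eps$ give a deformation $\Conn^\eps_B$ of $\cM_B$ over $\C[[\eps]]$. Our main result is the following (Theorems \ref{thm:generic} and \ref{thm:singular} in the text). Its sheaves are analytic.

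\begin{thm}\label{thm:A}
The quantization $\sW_\rho$ extends, uniquely up to equivalence, to a deformation quantization algebroid $\sA$ on $\dM_B$, and there is a $\C((\eps))$-linear equivalence
\[
D^b_{\mathrm{coh}}(\Conn^\eps_B)[\eps^{-1}]\ \simeq\ D^b_{\mathrm{coh}}(\dM_B,\sA)[\eps^{-1}],
\]
given by a kernel supported on $\cM_B\times_B\dM_B$. Over $U$ there is such an equivalence already over $\C[[\eps]]$, whose reduction modulo $\eps$ is the Fourier--Mukai equivalence of \cite{Ga}.
\end{thm}

\subsection{Langlands duality for a torsion step}
Now let $\tau$ be a point of order $N$ on an elliptic curve $C'$, and put $C=C'/\langle\tau\rangle$. Difference operators with step $\tau$ form an Azumaya algebra on $C\times\Gm$. Accordingly, the quantization of $\dM$ becomes a Brauer class $\alpha_\tau$. We define it on the whole of $\dM$, by integrating the basic characteristic class of degree four against the class of the cover $C'\to C$. The next statement is algebraic (Theorem \ref{thm:torsion} in the text).

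\begin{thm}\label{thm:B}
Suppose that $N$ is prime to $m$ and that the Higgs fields of $\cM$ take values in $G\theta$ (see section \ref{sec:torsion}). Then $\Conn^\tau$ maps to $\cA$, and there is an equivalence
\[
D^b(\Conn^\tau_U)\ \simeq\ D^b(\dM_U,\alpha_\tau)
\]
with the derived category of $\alpha_\tau$-twisted coherent sheaves.
\end{thm}

These theorems do not settle the whole conjecture. We do not treat non-torsion points of $C(\C)$, for which we know no definition of the quantization in this generality. Nor do we treat the fibres outside $B$, the rational and trigonometric cases, or compatibility with nonabelian Hecke operators.

\subsection{Strategy of the proofs}
Over $U$, an $\eps$-connection can be diagonalized formally on the cameral curve. The periods of its eigenvalues deform the action variables of $\dM$. We use them as factors of automorphy to write down a quantized Poincar\'e bundle.

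The difficulty lies in the singular fibres, where we do not know that the Poincar\'e sheaf is Cohen--Macaulay. Quantization lets us avoid this question. We treat the classical problem only on an open substack of $\dM_B$ whose complement has codimension at least three. Deformation theory extends the quantized kernel to this substack, and its direct image to the whole space is coherent. The failure of full faithfulness is then a coherent module which lives over the critical points of the fibration. By Gabber's theorem, its support becomes coisotropic once $\eps$ is inverted. But the critical locus contains no coisotropic subvariety.

For a torsion step, $\Conn^\tau_U$ is a twisted form of $\cM_U$. We compute its dual gerbe on the cameral curve.

\subsection{Earlier work}
Besides \cite{Ga} and its additive model \cite{DP}, the closest results concern Fourier--Mukai transforms of quantized \emph{smooth} abelian fibrations \cite{PR,Ar1,ABP}. Section \ref{sec:generic} follows their point of view. What it adds is that the dual deformation is the stack of difference connections. Our periods are a difference version of those of Voros \cite{Vo}, written with Beilinson's regulator formula \cite{Be}. In the classical step we use the support argument of Arinkin \cite{Ar2} and Arinkin--Fedorov \cite{AF}. The transport of deformations along kernels goes back to Toda \cite{To}. Lemma \ref{lem:coherent} is an easy relative of the codimension-three theorem \cite{KV}, and the last step of the proof adapts Bridgeland's criterion \cite{Br}. Theorem \ref{thm:B} is modelled on geometric Langlands duality in characteristic $p$ \cite{BB,CZ}.

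\subsection{Contents of the paper}
Section \ref{sec:review} states what we need from \cite{Ga}. Section \ref{sec:elliptic} studies the classical fibrations over $B$. Theorem \ref{thm:A} is proved in sections \ref{sec:generic} and \ref{sec:singular}, and Theorem \ref{thm:B} in section \ref{sec:torsion}.

\section{Review of multiplicative Hitchin fibrations}\label{sec:review}

\subsection{Construction}\label{sec:construction}
Write $C=\C/\Lambda$, with coordinate $z$. We fix:
\begin{itemize}
\item a simple simply-connected pinned group $\tG$, with maximal torus $T$, and a diagram automorphism $\theta$ of order $m$;
\item a central quotient $G=\tG/Z_0$, with $Z_0=1$ if $m>1$;
\item distinct points $p_i\in C$, with complement $C^\circ$, and dominant coweights $\lambda_i$;
\item a torsor $\zeta$ on $C^\circ$ under the centre of $\tG$, with the monodromy of $(z-p_i)^{\lambda_i}$ at $p_i$.
\end{itemize}
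The last two items amount to a meromorphic datum for the Vinberg monoid. The stack $\cM$ classifies pairs $(E,\varphi)$. Here $E$ is a $G$-bundle and $\varphi$ is a section over $C^\circ$ of the bundle with fibre $\tG\theta$ associated with $E$ and $\zeta$, which extends over $C$ as a section of the monoid. The base is a vector space $\cA=\bigoplus_jH^0(C,L_j)$ of dimension $n=\frac12\sum_i\sum_{\alpha>0}\langle\alpha,\lambda_i\rangle$.

We always assume that $\deg L_j\geq5$ for all $j$, and that the global Steinberg section $\sigma:\cA\to\cM$ of \cite{Ga} exists. Both conditions hold when $\sum_i\lambda_i$ is nonzero and sufficiently divisible.

\subsection{Cameral curves and special loci}
Let $S=T/(1-\theta)T$, let $A$ be the image of $T^\theta$ in $G$, and let $W$ be the $\theta$-fixed part of the Weyl group. We identify $X_*(A)_\Q$ with $X_*(S)_\Q$ and call this space $V$. The invariant quotient of $\tG\theta$ is $S/W$. Its discriminant is given by the equations $\beta=1$, where $\beta$ runs over the cofolded roots.

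Each $a\in\cA$ has a cameral curve $\pi:\tC_a\to C$. Over $C^\circ$ it carries an \emph{eigenvalue} $s$ with values in $S$, defined up to the finite ambiguity $\zeta$. If $\pi$ is generically \'etale, we write $W_a\subset W$ for its monodromy group. The open set $B$ is defined by two conditions.
\begin{itemize}
\item $a$ is \emph{elliptic}: $\pi$ is generically \'etale and $V^{W_a}=0$.
\item $a$ is \emph{group-like}: it avoids the extended discriminant at each $p_i$.
\end{itemize}
The second condition says that near $p_i$ the field $\varphi$ is conjugate to $\theta(z-p_i)^{\lambda_i}t(z)$, with $t$ regular and $T$-valued, and that no $\beta(s)$ takes the value $1$ there. In particular $\varphi$ has \emph{type} $\lambda_i$, that is, it lies in the double coset of $\theta(z-p_i)^{\lambda_i}$ under regular loops. The subset $U$ is where $a$ is moreover transverse to the discriminant.

\subsection{Symmetries}\label{sec:symmetries}
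The following facts are due to Chi and Wang; see \cite[Sections 3--5]{Ga}. There is a smooth commutative group scheme $J$ on $C\times B$, open in $(\pi_*A)^W$, which acts functorially on local Higgs bundles. The regular local Higgs bundles form a $J$-gerbe. Hence $\cP=\Bun_J$ acts on $\cM_B$, and $\sigma$ identifies $\cP$ with the open substack of regular Higgs bundles. There are maps
\[
\iota:\cP\to\Bun_A(\tC),\qquad \Nm:\Bun_A(\tC)\to\cP,\qquad \Nm\circ\,\iota=|W|.
\]

Near a point of $C^\circ$, everything reduces to the additive theory. Indeed, the centralizer $H$ of a semisimple element of $\tG\theta$ is connected, by Steinberg's theorem. Luna's slice theorem and the exponential then identify $[\tG\theta/G]$, locally over $S/W$, with $[\Lie H/H]$. The group $H$ has maximal torus $A$, and its Weyl group is the stabilizer in $W$ of the eigenvalue. Near a pole, all local Higgs bundles are regular and $J$ is a torus. So the following results of \cite[\S\S3.7, 3.10, 4.8, 4.10, 4.15]{Ngo} apply to $a\in B$.
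\begin{itemize}
\item[(N1)] The non-regular part of $\cM_a$ has dimension less than $\dim\cP_a$.
\item[(N2)] Through $\iota$, the abelian part of $\cP_a^0$ is isogenous to $(\mathrm{Jac}(\tC_a^\nu)\otimes X_*(A))^{W,0}$, where $\nu$ denotes normalization. The affine part has dimension $\delta(a)=\sum_{x\in C^\circ}(d_x-c_x)/2$. Here $d_x$ is the order of the discriminant and $c_x$ is the codimension in $V$ of the invariants of the local monodromy.
\item[(N3)] $\pi_0(\cP_a)$ is the quotient of $X_*(A)_{W_a}$ by the images of the groups $\pi_0(J_x)$.
\end{itemize}

Over $U$ all local Higgs bundles are regular. The Grothendieck--Springer resolution gives a Borel reduction of $\pi^*E$ preserved by $\varphi$, and thus an \emph{eigenbundle} $\sL\in\Pic(\tC_a)\otimes V$. Twisting $(E,\varphi)$ by $\xi\in\cP_a$ adds $\iota\xi$ to $\sL$. The average of $\sL$ over $W$ is a point
\[
\ell(E,\varphi)\in(\Pic(\tC_a)\otimes V)^W=\cP_a\otimes\Q .
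\]
We put $\ell_0=\ell\circ\sigma$, so that $\ell(\xi\cdot\sigma)=\xi+\ell_0$.

\subsection{Classical duality}
From now on $(\cM,\dM)$ is one of the pairs of \cite[Theorems 1.1--1.3]{Ga}, in either order. Objects attached to $\dM$ carry a check. The two sides have the same base and the same cameral curves, and the tori $A$ and $\check A$ are dual, so $\check V=V^*$. In type $\mathsf A_{2r}^{(2)}$ the two stacks coincide, and the bases are matched by translating $s$ by a point of order two.

\begin{thm}[\cite{Ga}, after \cite{DP}]\label{thm:Ga}
There is a bimultiplicative line bundle $\bP$ on $\cP\times_U\dP$ which makes $\cP_U$ and $\dP_U$ dual Picard stacks and defines a derived equivalence. It satisfies $\bP(\Nm F,\check\xi)\cong\langle F,\check\iota\check\xi\rangle$, where the brackets denote the Deligne pairing on $\tC$.
\end{thm}

In particular $\bP(\xi,\check\xi)^{|W|}\cong\langle\iota\xi,\check\iota\check\xi\rangle$. The $\Q$-line bundle of the introduction is
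\[
\rho=\bP(\ell_0,-)\in\Pic(\dM_U)\otimes\Q .
\]
The basic invariant form of the dual side, for which short coroots have square $2$, defines a map $\check q:\check V\to\check V^*=V$.

\begin{lemma}\label{lem:m}
We have $\check q(d\log\check s)=m\,d\log s$.
\end{lemma}
\begin{proof}
If $m=1$, the dual group is simply-laced, and its basic form is precisely what is used to match the two sides. Suppose that $m>1$ and that $\dM$ is untwisted. Let $\beta$ be the sum of a $\theta$-orbit $o$ of simple roots. Its coroot is the image in $X_*(S)$ of $\alpha^\vee$, for $\alpha\in o$. The basic form sends this coroot to $(m/|o|)\beta$, which corresponds to $m$ times the average of the coroots in the orbit. In type $\mathsf A_{2r}^{(2)}$, the lattice $X_*(A)$ has the basis $e_i-e_{2r+2-i}$. This basis is orthonormal for the duality pairing, and the basic form is twice that pairing.
\end{proof}

\section{The elliptic locus}\label{sec:elliptic}

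\subsection{Smoothness and properness}

\begin{prop}\label{prop:proper}
The stack $\cM_B$ is smooth and Deligne--Mumford of dimension $2n$. It is proper and flat over $B$. Its fibres are reduced, and $\cP_a$ is dense in $\cM_a$.
\end{prop}
\begin{proof}
Deformations of $(E,\varphi)$ are governed by the complex
\begin{equation}\label{eq:def}
\Ad_\varphi^{-1}-1:\ \ad E\longrightarrow\sT:=\ad E+\Ad_\varphi^{-1}(\ad E).
\end{equation}
A global section of $\ad E$ fixed by $\varphi$ has a constant eigenvalue in $V_\C^{W_a}=0$, so it vanishes. Since $\sT^*\subset\ad E$, Serre duality shows that $\mathbb H^2$ vanishes as well as $\mathbb H^0$. The length of $\sT/\ad E$ is $2n$, which gives the first assertion.

The poles of $\Ad_\varphi$ are bounded by a fixed divisor $D$. If $E$ is sufficiently unstable, some proper parabolic subalgebra $\mathfrak p\subset\ad E$ containing the canonical one satisfies $\mu_{\min}(\mathfrak p)>\mu_{\max}(\ad E/\mathfrak p)+\deg D$. Then $\varphi$ normalizes $\mathfrak p$, and $\det\mathfrak p$ is a nontrivial character of the generic centralizer. This contradicts ellipticity. So $\cM_B$ is of finite type.

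Let $R$ be a complete discrete valuation ring over $B$, with fraction field $K$. Let $R'$ be the local ring of $C_R$ at the generic point of its special fibre. Over $R'$, Higgs bundles form a gerbe under a torus. Given an object on $C_K$, after a finite extension of $K$ it is generically isomorphic to $\sigma$, by Tsen's theorem. So it extends to $C_R$ minus finitely many closed points. It then extends to $C_R$, since bundles on a regular surface do and the monoid is affine. An isomorphism over $K$ between two objects on $C_R$ is regular on $R'$, because the torus is anisotropic over the residue field of $R'$. It is therefore regular everywhere. This proves properness.

Every component of a fibre has dimension at least $n$, and $\dim\cP_a=n$. The remaining assertions follow from (N1), because the fibres are then generically reduced local complete intersections.
\end{proof}

\subsection{Periods and the symplectic form}\label{sec:periods}
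Let $a\in U$. Let $\tC_a^\times$ be the complement in $\tC_a$ of the ramification points and of the points over the poles. Consider a loop $c$ in $\tC_a^\times$, along which $z$ runs from $z_0$ to $z_1$. For a unit $f$ defined near $c$, put
\begin{equation}\label{eq:reg}
R_c(f)=\int_{z_0}^{z_1}\log f\,dz-z_0\oint_cd\log f\pmod{2\pi i\Lambda}.
\end{equation}
This does not depend on the base point. If $c$ is a small loop around $p$ and $f$ is $(z-p)^k$ times a unit, then $R_c(f)=-2\pi ikp$.

Let $\Gamma=H_1(\dP_a^0,\Q)$. Through $\bP$ it is dual to $H_1(\cP_a^0,\Q)=(H^1(\tC_a,\Q)\otimes V)^W$, so that
\begin{equation}\label{eq:Gamma}
\Gamma=(H_1(\tC_a,\Q)\otimes V^*)^W .
\end{equation}
The sign of this identification will be fixed in section \ref{sec:kernel}. Represent $\gamma\in\Gamma$ by a $W$-invariant class $\sum c_r\otimes\chi_r$ on $\tC_a^\times$, and put $Z_\gamma=\sum R_{c_r}(\chi_r(s))$. This is a local holomorphic function on $U$, defined up to a constant. Its derivative is
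\[
dZ_\gamma(\dot a)=\oint_\gamma(\dot s/s)\,dz .
\]
The form $(\dot s/s)dz$ is holomorphic on $\tC_a$, since the simple poles of $\dot s/s$ at the ramification points are cancelled by $dz$.

Invariant $1$-forms for a reflection group descend to the quotient, by Solomon's theorem. Hence $\Lie\check J=(\pi_*\sO\otimes V^*)^W=\bigoplus_jL_j^{-1}$ over all of $B$, and Serre duality gives
\[
\Lie\dP\cong T^*B .
\]
Over $U$ this is, up to a constant, the transpose of $\dot a\mapsto(\dot s/s)dz$. We normalize the constant so that the period $\gamma$ corresponds to $dZ_\gamma$.

The periods are closed forms, so the canonical symplectic form of $T^*B$ descends to $\dP^0$. It extends to $\dP$ by pulling back under multiplication by a sufficiently divisible integer and dividing by that integer. The complement of $\dP$ has codimension at least two, so we obtain a symplectic form $\omega$ on $\dM_B$ (compare \cite{HM}). The fibration is Lagrangian, and $\dP^0$ acts by the flows of the functions on $B$. By symmetry the same holds for $\cM_B$. In particular, both canonical bundles are trivial.

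The affine part of $\dP_a^0$ has a fixed point in $\dM_a$, and there $d\check h$ has rank at most $n-\delta(a)$. Generic smoothness gives
\begin{equation}\label{eq:delta}
\dim\{a\in B:\delta(a)=\delta\}\leq n-\delta .
\end{equation}

\subsection{Fibres in codimension one}
Let $\mathbb T\to\C$ be the smooth toric surface with charts $x_1x_1'=t$ whose fibre over $t=0$ is an infinite chain of projective lines. A \emph{nodal model} over a polydisc $\Delta\times\Delta^{n-1}$, with first coordinate $t$, is a quotient
\[
\bigl(\mathbb T|_\Delta\times(\C^*)^{n-1}\times\Delta^{n-1}\bigr)/\Z^n .
\]
Here $\Z^n$ acts through a multiplicative period matrix $(q_{ij})$ in which $q_{11}/t$ and all the other entries are units. This is the simplest case of Mumford's construction \cite{FC}.

\begin{lemma}\label{lem:nodal}
There is an open set $B_1\supset U$, with complement of codimension at least two in $B$, with the following property. Locally over $B_1$, each connected component of $\cM_B$ is a gerbe over an abelian scheme or over a nodal model.
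\end{lemma}
\begin{proof}
Since $\deg L_j\geq5$, jets of total length four can be prescribed freely. So a general point $a$ of a divisor of $B\setminus U$ fails to be transverse at exactly one point of $C^\circ$. At that point, either it is simply tangent to the smooth part of the discriminant, or it crosses a stratum of codimension two in a general direction.

At a second point we may prescribe a transverse crossing of any component of the discriminant. We may also prescribe a general jet through the image of a $W$-fixed point of $S$. In the latter case the nearby smooth cameral covers of a small disc are connected, being Milnor fibres of a reduced curve germ. Hence the general $a$ has $W_a=W$ and crosses every component of the discriminant transversally somewhere. The same argument applies to $U$.

By (N3), $\pi_0(\cP_a)$ is then the same as over $U$. An automorphism of a point of $\cM_a$ is an element of $A^W$ which lies in $J$ at the transverse crossings, so it belongs to the generic stabilizer. Thus, near $a$, each component is a gerbe over a manifold $\bar X$ with integral fibres. After a translation we may assume that $\bar X$ contains the rigidification of $\cP^0$.

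At a stratum of codimension two, $d_x=2$ and the local monodromy is a Coxeter element of a group of rank two. So $\delta(a)=0$ and $\bar X$ is an abelian scheme.

At a tangency, $H$ has semisimple rank one and the affine part of $\cP_a^0$ is $\Gm$. As $\bar X$ is regular and proper with integral fibres, the N\'eron model has connected special fibre. So the period matrix has the required form \cite{FC}. Now $\bar X$ and the nodal model share the open subset $\cP^0$. In each of them, the complement of $\cP^0_a$ in the fibre has dimension at most $n-1$, and $\cP^0_a$ acts on it with affine stabilizers. It is therefore a finite union of abelian varieties and contains no rational curve. So the bimeromorphic map between the two manifolds is regular in both directions.
\end{proof}

We choose $B_1$ to work for both $\cM$ and $\dM$.

\subsection{The Poincar\'e sheaf}\label{sec:poincare}
By Theorem \ref{thm:Ga}, the connected components on either side are indexed by the characters of the generic stabilizer on the other side. Fix components $X\subset\cM_B$ and $Y\subset\dM_B$. On $X\times_UY$, the bundle $\bP$ has a single weight for each generic stabilizer. The categories on both sides are direct sums, over the pairs $(X,Y)$, of the subcategories with these weights. \emph{Whenever we work with $X$ and $Y$, only sheaves with these weights are considered.}

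Let $Y^\circ$ be the union of $Y\cap\dP$ and $Y_{B_1}$. Its complement has codimension at least three. The stabilizer of a point of $\dP$ acts trivially on the tangent space, so it is the generic one. Thus $Y^\circ$ is a gerbe over a manifold, and we may treat it as a manifold carrying twisted sheaves.

\begin{prop}\label{prop:classical}
The bundle $\bP$ extends to a Cohen--Macaulay sheaf on $X\times_BY^\circ$, flat over $Y^\circ$. Let $\bQ$ be the kernel on $Y^\circ\times Y^\circ$ obtained by composing $\bP$ with its right adjoint. Then the unit $\sO_\Delta\to\bQ$ is an isomorphism.
\end{prop}
\begin{proof}
\emph{Step 1: the extension.} Extend $\bP$ to a line bundle on the smooth stack $\cM_B\times_B\dP$, and then reflexively. By Lemma \ref{lem:nodal}, on each connected component the divisors lying over $B\setminus U$ come from $B$. So the extension is unique up to isomorphism. For the same reason it is equivariant:
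\begin{equation}\label{eq:square}
\bP(\xi x,y)\cong\bP(\xi,y)\otimes\bP(x,y),\qquad
\bP(x,\check\xi y)\cong\bP(x,\check\xi)\otimes\bP(x,y).
\end{equation}
Likewise, $\bP^{|W|}$ is still the Deligne pairing on $\cP\times_B\dP$.

Dual nodal models have transposed period matrices. On the product of the covering tori, $\bP$ is the trivial bundle with factors of automorphy $y^{-k}$ and $x^{-l}$, for $(k,l)\in\Z^n\times\Z^n$. Let $D_{ij}$ be the divisor over $t=0$ along which $x_1$ and $y_1$ have orders $i$ and $j$. The equivariant extension is $\sO(\pm\sum ijD_{ij})$. At a singular point $x_1x_1'=y_1y_1'$ this is the ideal of a plane or its dual, and both are Cohen--Macaulay. Flatness follows, because $Y^\circ$ is smooth and the fibres are equidimensional.

\emph{Step 2: the Kodaira--Spencer map.} We claim that $\Lie\dP_a\to H^1(X_a,\sO)$ is bijective for all $a\in B$. In a nodal model, a vector in the kernel gives a function on the covering space of $X_a$ which changes by constants under $\Z^n$. It is constant along the chain of lines. Its differential on $(\C^*)^{n-1}$ descends to a compact torus and is exact, so it vanishes. Thus the map is injective over $B_1$.

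By Koll\'ar's theorems \cite{Ko}, applied to a resolution of the coarse space projective over $B$, the complex $Rh_*\sO_X$ is the sum of its cohomology sheaves, and these are torsion-free. The complex is self-dual up to shift, so they are locally free (compare \cite{Ma}). Hence $\Lie\dP\to R^1h_*\sO_X$ is a map of vector bundles which is bijective in codimension one. The claim follows.

\emph{Step 3: the dimension of the support.} Let $(y,y')$ be a point of the support of $\bQ$, lying over $a$. Some $\Ext^k_{X_a}(\bP_y,\bP_{y'})$ is nonzero. By \eqref{eq:square}, its tensor product with the line bundle $\bP(-,y')\otimes\bP(-,y)^{-1}$ is a trivial bundle on $\cP_a^0$. Taking determinants, this line bundle is torsion.

For $\check\xi\in\dP_a^0$, the bundle $\bP(-,\check\xi)^{|W|}$ is a Deligne pairing on $\tC_a^\nu$. By (N2), this pairing gives an isogeny from the abelian part of $\dP_a^0$ to the dual of the abelian part of $\cP_a^0$. Only countably many line bundles on the latter become torsion on $\cP_a^0$, since the affine part has countably many characters. Also, $Y_a^\circ$ consists of finitely many $\dP_a^0$-orbits. So, for fixed $y$, the possible $y'$ form a set of dimension at most $\delta(a)$.

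By \eqref{eq:delta}, the support has dimension at most $2n$. The part where $y$ or $y'$ is not regular has dimension at most $(2n-2)+1$. The fibres of $\bQ$ are $\mathrm{R}\!\Hom_X(\bP_y,\bP_{y'})[2n]$, so $\bQ$ has Tor-amplitude in $[-2n,0]$. By the acyclicity lemma, it is a Cohen--Macaulay sheaf of pure dimension $2n$.

\emph{Step 4: conclusion.} Let $(y,y')$ be a point of the support with $y$ and $y'$ regular. Then $\Ext_X^{2n}(\bP_y,\bP_{y'})\neq0$. By Serre duality, the numerically trivial line bundle $\bP_{y-y'}$ has a nonzero section. It is therefore trivial, since $X_a$ is reduced and connected. By Step 2, this leaves finitely many values of $y-y'$ for each $a$. Hence every component of the support dominates $B$, and so equals the diagonal by Theorem \ref{thm:Ga}. Being Cohen--Macaulay and generically equal to $\sO_\Delta$, the sheaf $\bQ$ is a line bundle on the diagonal. The unit does not vanish at any $y$, because it corresponds to the identity of $\bP_y\neq0$.
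\end{proof}

\section{Infinitesimal steps: generic fibres}\label{sec:generic}

\subsection{Recollections on DQ-modules}
In this section and the next we use the analytic topology. A \emph{DQ-algebroid} is a $\C[[\eps]]$-algebroid locally given by a star product on $\sO[[\eps]]$. Commutative formal deformations are examples. The notation $[\eps^{-1}]$ stands for the quotient by the complexes whose cohomology is locally killed by a power of $\eps$. We need the following facts.
\begin{itemize}
\item[(Q1)] A complete module without $\eps$-torsion is coherent if its reduction modulo $\eps$ is coherent. A coherent complex with zero reduction is zero \cite[Chapter 1]{KS}.
\item[(Q2)] For coherent kernels whose supports are proper over both factors, convolution preserves coherence and commutes with reduction. The two adjoints of such a kernel are its dual convolved with the dualizing complex of one or the other factor \cite[Chapter 3]{KS}. In the symplectic case, the dualizing complex is the diagonal bimodule shifted by the dimension \cite[Chapter 6]{KS}.
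\item[(Q3)] If $F$ is coherent, the support of $F[\eps^{-1}]$ is a coisotropic analytic subset \cite{Gabber}.
\end{itemize}
These facts hold on smooth separated Deligne--Mumford stacks. Indeed, the constructions are \'etale local, apart from the integration of cohomology classes, and the assertions of (Q2) are checked modulo $\eps$.

A DQ-algebroid quantizing a given symplectic form is locally the Moyal algebra. This algebra has centre $\C[[\eps]]$, and its automorphisms which are trivial modulo $\eps$ are locally inner. This gives a fourth fact.
\begin{itemize}
\item[(Q4)] The local equivalences between two such algebroids form a gerbe under the constant sheaf $\C[[\eps]]^\times$. In particular, such algebroids extend uniquely across analytic subsets of codimension at least two.
\end{itemize}
Our algebroids on $\dM_B$ will always come from its rigidification by the generic stabilizer, so that modules decompose by weights.

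\subsection{Construction}
An \emph{$\eps$-connection} is defined like a Higgs bundle with poles of types $\lambda_i$, except that a change of trivialization acts by
\[
\varphi(z)\longmapsto g(z+\eps)\,\varphi(z)\,g(z)^{-1}.
\]
The obstructions to lifting lie in $\mathbb H^2$ of \eqref{eq:def}, which vanishes. So $\eps$-connections form a smooth formal deformation $\Conn^\eps_B$ of $\cM_B$.

Choose linear coordinates $x_j$ on $\cA$. On $T^*U$, consider the sheaf $\sO[[\eps]]$ with the usual product of symbols, in which the dual coordinates are $\mathsf p_j=\eps\partial/\partial x_j$. For $\gamma\in\Gamma$, conjugation by $e^{Z_\gamma/\eps}$ is an automorphism $T_\gamma$ which covers a translation by the period $dZ_\gamma$. These automorphisms form an action of $\Gamma$. The stack $\dP_U$ maps \'etale to the quotient of $T^*U$ by a sufficiently fine lattice in $\Gamma$, so it inherits a sheaf of algebras $\sW$. This is the standard quantization of $\omega$ (compare \cite{PS}). By Lemma \ref{lem:m}, its Planck constant is $m\eps$ when $\omega$ is normalized by the basic form of the dual side.

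For suitable $k$, the $\Q$-line bundle $\rho$ is represented by an $\sO^\times/\mu_k$-torsor. Its lifts to line bundles form a $\mu_k$-gerbe, and $\sW_\rho$ is the twist of $\sW$ by this gerbe. Tensoring with $\rho^{-1}$ identifies modules over $\sW_\rho/\eps$ with $\sO$-modules.

\subsection{Abelianization}
For $a\in U$ and $x\in\tC_a$, let $L_x\subset G$ be the centralizer of $(A^{W_x})^0$, where $W_x$ is the stabilizer of $x$. It is a $\theta$-stable Levi subgroup, equal to the maximal torus unless $x$ is a ramification point. Its $\theta$-invariant characters span $(V^*)^{W_x}$.

\begin{lemma}\label{lem:levi}
Near $\pi(x)$, a family of $\eps$-connections with invariants close to $a$ has a canonical reduction to $L_x$. If $\pi(x)=p_i$, the reduced connection is $\theta(z-p_i)^\lambda t(z)$, with $\lambda\in W\lambda_i$ and $t$ regular.
\end{lemma}
\begin{proof}
The torus $(A^{W_x})^0$ embeds in $J$ near $\pi(x)$, and this gives the reduction modulo $\eps$. We claim that \eqref{eq:def} is an isomorphism on the nonzero weight spaces of this torus.

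Away from the poles, this holds because the generalized $1$-eigenspace of $\Ad_\varphi$ is $\Lie H\subset\Lie L_x$. At a pole, consider the sum of a $\theta$-orbit of root spaces. Since $\theta$ preserves positivity, one of $\Ad_\varphi^{\pm1}$ is regular on it. For that sign, $1-\Ad_\varphi^{\pm1}$ is invertible by the group-like condition. This proves the claim.

Suppose that the reduction has been found modulo $\eps^k$. Modulo $\eps^{k+1}$ we can write $\varphi=\varphi'(1+\eps^k\eta)$, where $\varphi'$ has the required form and $\eta\in\sT$. The gauge transformation $1+\eps^k\xi$ adds $(\Ad_\varphi^{-1}-1)\xi$ to $\eta$. By the claim, the reduction lifts uniquely.
\end{proof}

On $\tC_a^\times$, each sufficiently divisible $\chi\in V^*$ therefore gives a line bundle with an $\eps$-connection. In a trivialization this is a unit $f_\chi\equiv\chi(s)\pmod\eps$, which transforms by $f\mapsto f\cdot g(z+\eps)/g(z)$. By Taylor's formula,
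\[
\oint_c\bigl(\log g(z+\eps)-\log g(z)\bigr)dz=\eps\oint_cd\log g\in2\pi i\eps\Z .
\]
Thus $R_c(f_\chi)$ is well defined modulo $2\pi i(\Lambda+\eps\Z)$. By Stokes' theorem it depends only on the class of $c$ in $H_1(\tC_a^\times)$. For $\gamma=\sum c_r\otimes\chi_r$ as in section \ref{sec:periods}, we define the \emph{Voros period}
\[
Z^\eps_\gamma=\sum R_{c_r}(f_{\chi_r}),
\]
using the same paths and logarithms as for $Z_\gamma$. It is a local function on $\Conn^\eps_U$. Let $u$ be a local lift of $h$ to a map $\Conn^\eps_U\to U$, and put
\[
v_\gamma=\bigl(Z^\eps_\gamma-Z_\gamma(u)\bigr)/\eps .
\]

\begin{lemma}\label{lem:voros}
Modulo $2\pi i\Q$, the function $v_\gamma$ depends only on $u$ and on $\gamma\in\Gamma$. At a point $(E,\varphi)$ of $\cM_U$, the numbers $v_\gamma$ are, up to a universal sign, the periods of a holomorphic connection on $\ell(E,\varphi)$.
\end{lemma}
\begin{proof}
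Two representatives of $\gamma$ differ by small loops around removed points $x$, with coefficients $\chi\in(V^*)^{W_x}$. At a ramification point, $f_\chi$ extends as a unit by Lemma \ref{lem:levi}, so the loop contributes nothing. At a pole it contributes the same constant $-2\pi i\langle\chi,\lambda\rangle p_i$ to $Z^\eps_\gamma$ and to $Z_\gamma$. This proves the first assertion.

Choose a first-order lift of $(E,\varphi)$ and write $f_\chi=\chi(s)(1+\eps\chi(f_1))$. The $V_\C$-valued form $f_1dz$ changes by $d\log g$ under a change of trivialization. So it is a connection form for $\sL$ on $\tC_a^\times$. Up to the periods of a holomorphic form, which account for the choice of $u$, we have $v_\gamma=\oint_\gamma f_1dz$. By Lemma \ref{lem:levi}, this connection is regular over the poles.

At a ramification point $x$, take a coordinate $w$ with $z-z(x)=w^2$, and a trivialization of $\pi^*E$ adapted to the Borel reduction. Since $\partial_z=\partial_w/2w$, the $\eps$-connection becomes $b(w)(1+\eps\eta(w))$, where $b$ preserves the reduction and $\eta$ has at most a simple pole. The determinant of $\Ad_b^{-1}-1$ on $\mathfrak g/\mathfrak b$ is $\pm\prod_{\beta>0}(1-\beta(s))$, which has a simple zero. So the lifted Borel reduction, and with it $f_1$, has at most a double pole. Thus $f_1dz$ has at most a simple pole. By Lemma \ref{lem:levi}, its residue is killed by $(V^*)^{W_x}$.

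Now average the connection over $W$. The residues cancel, and the periods over invariant cycles do not change. The result is a holomorphic connection on $\ell(E,\varphi)$.
\end{proof}

\subsection{Duality over the generic locus}\label{sec:kernel}

\begin{thm}\label{thm:generic}
There is a coherent module $\bK$ over $\sO_{\Conn^\eps_U}\boxtimes\sW_\rho$, without $\eps$-torsion, such that $\bK/\eps\bK\cong\bP$. It defines an equivalence $D^b_{\mathrm{coh}}(\Conn^\eps_U)\simeq D^b_{\mathrm{coh}}(\sW_\rho)$.
\end{thm}
\begin{proof}
On the product of a chart of $\Conn^\eps_U$ with $T^*U$, consider the module with one generator $e_u$ and the relations $(x_j-u_j)e_u=0$. It has no $\eps$-torsion, and it reduces to the structure sheaf of the fibre product over $U$. If $u'=u+\eps b$ is another lift, the element $e^{-b\cdot\mathsf p}e_u$ satisfies the relations for $u'$, and we identify it with $e_{u'}$. These identifications are transitive.

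Let $\gamma\in\Gamma$ act by
\[
P\,e_u\longmapsto T_\gamma(P)\,e^{-v_\gamma}e_u .
\]
This rule does not depend on $u$, because
\[
T_\gamma(e^{-b\cdot\mathsf p})\,e_u=e^{(Z_\gamma(u')-Z_\gamma(u))/\eps}\,e^{-b\cdot\mathsf p}e_u .
\]
By Lemma \ref{lem:voros}, on the lattice used to define $\sW$ the action is well defined up to a character of finite order. So the local modules glue to a module on $\Conn^\eps_U\times\dP_U$, twisted by a gerbe of roots of unity on its support.

Its reduction is a $\Q$-line bundle on $\cM\times_U\dP$, trivialized along the zero section of $\dP$. Over $(E,\varphi)$ it has the constant factors of automorphy $e^{-v_\gamma}$. By Lemma \ref{lem:voros}, and for the right sign in \eqref{eq:Gamma}, these are the factors of $\bP(\ell(E,\varphi),-)$. Since $\ell(\xi\cdot\sigma)=\xi+\ell_0$, the seesaw principle identifies the reduction with $\bP\otimes\rho$. This identifies the gerbe with the gerbe of lifts of $\rho$, and gives $\bK$.

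The unit and counit of $\bK$ are isomorphisms modulo $\eps$, by Theorem \ref{thm:Ga} and (Q2). They are isomorphisms by (Q1).
\end{proof}

\section{Infinitesimal steps: singular fibres}\label{sec:singular}

Fix $X$ and $Y$ as in section \ref{sec:poincare}. Let $X_\eps$ be the component of $\Conn^\eps_B$ which deforms $X$.

\subsection{Extension of the kernel}

\begin{lemma}\label{lem:transfer}
The pair $(\sW_\rho,\bK)$ extends to a DQ-algebroid $\sA$ on $Y^\circ$ and a coherent module on $X_\eps\times Y^\circ$, without $\eps$-torsion, whose reduction is $\bP$.
\end{lemma}
\begin{proof}
Let $O$ be a small polydisc, \'etale over $Y^\circ$. By Proposition \ref{prop:classical} and adjunction, convolution with $\bP$ gives isomorphisms
\begin{equation}\label{eq:HH}
H^0(O,\wedge^kT_O)=HH^k(O)\xrightarrow{\ \sim\ }\Ext^k_{X\times O}(\bP,\bP).
\end{equation}
By a \emph{solution of order $k$} we mean a star product on $O$ modulo $\eps^{k+1}$, together with a flat deformation of $\bP$ to a module over its external product with $\sO_{X_\eps}$. Isomorphisms are required to be the identity modulo $\eps$.

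Take a solution of order $k-1$ and a prolongation of its star product. The obstruction to prolonging the module lies in $\Ext^2(\bP,\bP)$. Changing the product by a Hochschild cocycle changes the obstruction by the image of that cocycle under \eqref{eq:HH} (compare \cite{To}). The prolongations of the module form a torsor under $\Ext^1(\bP,\bP)$. An automorphism $1+\eps^k\partial$ of the star product, with $\partial$ a vector field, acts on this torsor through \eqref{eq:HH}. Hence the solution can be prolonged if and only if its star product can, and the prolongation is unique up to isomorphism.

The obstruction to prolonging the star product is a holomorphic trivector field on $O$. Over $U$, uniqueness shows that our solution is locally a truncation of the one in Theorem \ref{thm:generic}. So the obstruction vanishes on a dense open set, and therefore on $O$. Thus solutions of infinite order exist locally, and any two are locally isomorphic.

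Consider an automorphism of a solution which is trivial modulo $\eps^k$. Its leading term on the algebra is a vector field whose image in $\Ext^1$ is zero, so this term vanishes. Its leading term on the module is then a function, by \eqref{eq:HH} in degree zero. By induction, every automorphism is induced by a unique element of the algebra congruent to $1$. So the local solutions glue to an algebroid and a module over it. Over $U$ these are $\sW_\rho$ and $\bK$.
\end{proof}

By continuity $\sA$ quantizes $\omega$, so it extends to $Y$ by (Q4). Each divisor in $Y\setminus Y_U$ is the divisor of a function on $Y$, by Lemma \ref{lem:nodal}. Hence $H^2(Y,\C[[\eps]]^\times)$ injects into $H^2(Y_U,\C[[\eps]]^\times)$, and the same holds after rigidification. By (Q4), up to equivalence $\sA$ is the only extension of $\sW_\rho$. In particular it does not depend on $X$.

\begin{lemma}\label{lem:coherent}
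Let $j:X\times Y^\circ\to X\times Y$ be the inclusion. Then $j_*\bK$ is coherent.
\end{lemma}
\begin{proof}
The sheaf $\bP$ is algebraic and Cohen--Macaulay, and the part of $X\times_BY$ missed by $j$ has codimension at least three. By the finiteness theorem for local cohomology \cite{ST}, the sheaves $j_*\bP$ and $R^1j_*\bP$ are coherent. Put $\bK_k=\bK/\eps^k\bK$. The exact sequences
\[
0\to j_*\bP\to j_*\bK_{k+1}\to j_*\bK_k\xrightarrow{\ \partial_k\ }R^1j_*\bP
\]
show that each $j_*\bK_k$ is coherent.

The maps $\partial_k$ are compatible with the injections $\eps:\bK_k\to\bK_{k+1}$. So their images increase, and on a small Stein open set they are constant for $k\geq k_0$. For $k>k_0$, a section of $j_*\bK_k$ can therefore be corrected by a multiple of $\eps^{k-k_0}$ so that it lifts to $j_*\bK_{k+1}$. These corrections converge. It follows that $j_*\bK/\eps j_*\bK$ is the image of $j_*\bK_{k_0+1}$ in $j_*\bP$, which is coherent. The module $j_*\bK=\varprojlim j_*\bK_k$ is complete and has no $\eps$-torsion, so (Q1) applies.
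\end{proof}

\subsection{Coisotropic subvarieties}

\begin{lemma}\label{lem:coiso}
Every nonempty coisotropic analytic subset $\Sigma\subset Y$ meets $\dP$.
\end{lemma}
\begin{proof}
Take a smooth point $y\in\Sigma$, lying over $a$, near which $\check h|_\Sigma$ has constant rank. Put $I=T_y\Sigma$, and let $F$ be the tangent space to the orbit of $y$. The space $F$ is spanned by Hamiltonian fields of functions on $B$, so $F\subset F^\perp=\ker d\check h$.

The differential at $(0,y)$ of the action map $\dP_a^0\times\Sigma_a\to Y_a$ has image $F+(I\cap F^\perp)$. The orthogonal of this image is
\[
F^\perp\cap(I^\perp+F)=F+(I^\perp\cap F^\perp),
\]
which is contained in the image because $I^\perp\subset I$. So the image is coisotropic and has dimension at least $n$. As $Y_a\setminus\dP_a$ has dimension less than $n$, some translate of a point of $\Sigma_a$ lies in $\dP_a$. Then so does the point itself.
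\end{proof}

\subsection{Duality over the elliptic locus}

\begin{lemma}\label{lem:CY}
Locally on $B$, the canonical bundle of $X_\eps$ over $\C[[\eps]]$ is trivial.
\end{lemma}
\begin{proof}
Write $\mathsf d(F)=\det R\Gamma(C,F)$. Let $F_0=\ad E$. Let $F_1$ be its translate by $\eps$, identified with $F_0$ over $C^\circ$ by means of $\varphi$. The tangent complex of $X_\eps$ is the cone of a map $R\Gamma(F_0)\to R\Gamma(F_0+F_1)$. So its determinant is $\mathsf d(F_0+F_1)\otimes\mathsf d(F_0)^{-1}$. We have
\[
\mathsf d(F_0+F_1)\otimes\mathsf d(F_0\cap F_1)\cong\mathsf d(F_0)\otimes\mathsf d(F_1)\cong\mathsf d(F_0)^2 .
\]
The bundles $F_0+F_1$ and $F_0\cap F_1$ are dual, so they have the same $\mathsf d$ by Serre duality. Hence the canonical bundle has trivial square and comes from a $\mu_2$-torsor. Modulo $\eps$ the bundle is trivial, so this is the torsor of square roots of a unit. Units on $X$ come from $B$, and the lemma follows.
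\end{proof}

\begin{thm}\label{thm:singular}
The kernel $j_*\bK$ defines an equivalence $D^b_{\mathrm{coh}}(X_\eps)[\eps^{-1}]\simeq D^b_{\mathrm{coh}}(Y,\sA)[\eps^{-1}]$.
\end{thm}
\begin{proof}
The support of the kernel is proper over both factors. We use it to define a functor $\Psi$ from right $\sA$-modules to sheaves on $X_\eps$. It suffices to show that the unit and counit, as maps of kernels, become isomorphisms when $\eps$ is inverted. The kernel is then invertible, which gives the statement for left and right modules alike. This can be checked locally on $B$.

Let $F$ be the cone of the unit, a coherent complex on $Y\times Y$. It vanishes on $Y^\circ\times Y^\circ$, by Proposition \ref{prop:classical} and (Q1). Suppose that some cohomology sheaf of $F[\eps^{-1}]$ is nonzero, and let $\Sigma'$ be an irreducible component of its support. It is coisotropic by (Q3). One of the two projections maps $\Sigma'$ into $Y\setminus Y^\circ$. The image is analytic, because $\Sigma'\subset Y\times_BY$. It is coisotropic, because the projection preserves Poisson brackets up to sign. This contradicts Lemma \ref{lem:coiso}. So $\Psi$ is fully faithful after inverting $\eps$.

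By (Q2) and Lemma \ref{lem:CY}, the left and right adjoints of $\Psi$ are the same functor $\Phi$. All of this holds at the level of kernels, so it remains true with a second copy of $X_\eps$ as a parameter space. On $X_\eps\times X_\eps$, with $\eps$ inverted, consider the triangle
\[
\Psi\Phi(\sO_\Delta)\to\sO_\Delta\to F'\to\Psi\Phi(\sO_\Delta)[1].
\]
Full faithfulness gives $\Phi F'=0$. Since $\Phi$ is also left adjoint to $\Psi$, the last arrow vanishes. So $F'[\eps^{-1}]$ is a direct summand of $\sO_\Delta[\eps^{-1}]$. It vanishes over the dense open set $U$ by Theorem \ref{thm:generic}, and is therefore zero.
\end{proof}

Taking the sum over all pairs $(X,Y)$ completes the proof of Theorem \ref{thm:A}.

\section{Torsion steps}\label{sec:torsion}

\subsection{Construction}
We return to the algebraic category. Let $\tau\in C'$ have order $N$ prime to $m$, and let $C=C'/\langle\tau\rangle$. Choose points $p_i'\in C'$ over the $p_i$, and an integer $k$ with $kN\equiv1\pmod m$. Note that $\theta^k$ is conjugate to $\theta$. We assume that $\zeta$ is a $Z_0$-torsor, so that Higgs fields project to sections with values in $G\theta$. This is automatic if $G$ is adjoint.

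A \emph{$\tau$-connection} is a $G$-bundle on $C'$ with a field $\varphi$ which takes values in $G\theta^k$ and transforms by $\varphi(z)\mapsto g(z+\tau)\varphi(z)g(z)^{-1}$. It must have type $\lambda_i$ at $p_i'$ and be regular elsewhere. Put
\[
\varphi^{(r)}(z)=\varphi(z+(r-1)\tau)\cdots\varphi(z+\tau)\varphi(z),\qquad \psi=\varphi^{(N)}.
\]
The \emph{curvature} $\psi$ is a Higgs field with values in $G\theta$, and $\varphi^{(m)}$ conjugates it to its translate by $m\tau$. Since $m\tau$ generates $\langle\tau\rangle$, the $Z_0$-torsor of lifts of $\psi$ to $\tG\theta$ descends to $C^\circ$. We let $\Conn^\tau$ classify $\tau$-connections together with an isomorphism of this torsor with $\zeta$. The invariants of $\psi$ also descend to $C$, and they define a map $\Conn^\tau\to\cA$.

\subsection{Symmetries}
The cover $C'\to C$, its generator $m\tau$ and the points $p_i'$ define a class $\eta\in H^1_c(C^\circ,\Q/\Z)$. Let $\partial\eta\in H^2_{\text{\'et}}(C,j_!\Z)$ be its Bockstein, where now $j:C^\circ\to C$. A section $f$ over $C^\circ\times U$ of a commutative group scheme $F$ is a map $j_!\Z\to F$. We put
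\[
(\eta,f)=f_*\partial\eta\in H^2(C\times U,F).
\]
This symbol is biadditive and functorial. The $m$-th power of the Higgs field is a canonical section of $J$ over $C^\circ\times U$, which we denote by $\psi^m$.

\begin{lemma}\label{lem:twist}
The stack $\Conn^\tau_U$ is the stack of sections over $C$ of a $J$-gerbe with class $\pm(\eta,\psi^m)$.
\end{lemma}
\begin{proof}
Local $\tau$-connections with given invariants form a stack on $C\times U$. Let $C''\subset C'$ be the complement of the points $p_i'+r\tau$, for $0<r<N$. It is an \'etale cover of $C$.

Over $C''$, a connection is a cycle of $N$ bundles and $N$ maps, of which only the first can have a pole. So passing to the first bundle, with its curvature, identifies our stack with the neutral gerbe of Higgs bundles. The off-diagonal parts of $C''\times_CC''$ consist of the pairs $(z,z+rm\tau)$, for $0<r<N$, and they lie over $C^\circ$. There the two identifications are compared by $\varphi^{(rm)}$. The comparisons for $r$ and $r'$ compose to the comparison for $r+r'$ if $r+r'<N$. Otherwise they compose to $\psi^m$ times the comparison for $r+r'-N$. This is the image under $\psi^m$ of the standard cocycle for $\partial\eta$.
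\end{proof}

\subsection{The Brauer class}
Let $\check G$ and $\check\theta$ be the group and automorphism of the dual side. Gluing by the universal Higgs field gives a topological bundle on $\dM\times C^\circ\times S^1$ with structure group $\check G_{\mathrm{ad}}\rtimes\langle\check\theta\rangle$. The basic form defines a rational characteristic class of degree four. Let $c\in H^3(\dM\times C^\circ,\Q)$ be its integral over $S^1$. Choose a lift $\hat\eta\in H^1_c(C^\circ,\Q)$ of $\eta$, and put
\[
\kappa=\int_{C^\circ}\hat\eta\cup c\ \in H^2(\dM,\Q).
\]
The class $\exp(2\pi i\kappa)$ has torsion coefficients, so it is an \'etale class. We define $\alpha_\tau$ as its image in $H^2_{\text{\'et}}(\dM,\Gm)$. For the group $\Gm$, the same recipe gives the cyclic algebra of difference operators on $C\times\Gm$.

\subsection{Duality at roots of unity}

\begin{thm}\label{thm:torsion}
The stack $\Conn^\tau_U$ is a $\cP$-torsor, whose dual gerbe on $\dP_U$ is $\alpha_\tau^{\pm1}$. Consequently $D^b(\Conn^\tau_U)\simeq D^b(\dM_U,\alpha_\tau)$.
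\end{thm}
\begin{proof}
We ignore signs, since inversion on $\dP$ exchanges a dual gerbe with its inverse. Let $\eta'$ be the class of $\hat\eta/|W|$ modulo $\Z$. Since $\Nm\circ\,\iota=|W|$, we have
\[
(\eta,\psi^m)=\Nm(b),\qquad b=(\eta',\iota\psi^m)\in H^2(\tC_U,A).
\]
By Tsen's theorem $b$ is trivial on the fibres, so its trivializations form a $\Bun_A(\tC)$-torsor. By Lemma \ref{lem:twist}, $\Conn^\tau_U$ is the $\cP$-torsor induced from it along $\Nm$.

Write $[s]$ for the $V$-valued class of $d\log s/2\pi i$. The class of $\iota\psi^m$ is $m[s]$. By the Kummer description of cyclic algebras, $b$ is the image under $V\to V/X_*(A)\subset A$ of
\[
\hat b=\frac m{|W|}\,\hat\eta\cup[s]\in H^2(\tC_U,V).
\]

Recall how the dual gerbe of a $\cP$-torsor is defined. The difference $\xi$ of two local sections gives a line bundle $\bP(\xi,-)$, and these bundles are the gluing data of the gerbe. By construction, the local Fourier--Mukai equivalences glue to an equivalence between sheaves on the torsor and twisted sheaves on $\dP$ (see \cite[Appendix A]{CZ}). By Theorem \ref{thm:Ga}, in our case the gluing data are Deligne pairings with $\check\iota\check\xi$, where $\check\xi$ is the universal $\check J$-torsor. We claim that the class of the gerbe is the exponential of
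\begin{equation}\label{eq:dualgerbe}
\int_{\tC}\langle\hat b,c_1(\check\iota\check\xi)\rangle\in H^2(\dP_U,\Q).
\end{equation}

On a smooth Deligne--Mumford stack, an equality in $H^2(\Gm)$ can be checked on a dense open substack \cite[Section 2]{AM}. Both sides are biadditive in $\hat b$ and $\check\iota\check\xi$. So we may divide the first and multiply the second by the same integer. Then $\check\iota\check\xi$ descends to the coarse space. Generically it has the form $\sum\sO(D_r)\otimes\chi_r$, with each $D_r$ finite \'etale over the base. The Deligne pairing with $\sO(D_r)$ is the norm along $D_r$. So the gerbe is the sum of the corestrictions of the classes $\chi_r(b)|_{D_r}$, and this is the exponential of \eqref{eq:dualgerbe}.

It remains to compare \eqref{eq:dualgerbe} with $\kappa$. After pulling back to $\tC$, the Borel reduction gives $\pi^*c=\langle\check q[\check s],c_1(\check\sL)\rangle$. By Lemma \ref{lem:m}, $\check q[\check s]=m[s]$. Hence over $U$ we have
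\[
\kappa=\frac1{|W|}\int_{\tC}\hat\eta\cup\pi^*c=\int_{\tC}\langle\hat b,c_1(\check\sL)\rangle .
\]
The bundle $\check\sL$ is the sum of $\check\iota\check\xi$ and the eigenbundle of the Steinberg section $\check\sigma$. So $\kappa$ differs from \eqref{eq:dualgerbe} by the pullback of $\check\sigma^*\kappa$. That class is defined on the vector space $\cA$, and therefore vanishes.
\end{proof}

\end{document}
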